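# Cutting loops: a short stochastic proof of the passage-time theorem for birth-and-death chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage time of a birth-and-death chain from $0$ to $d$ is a sum of independent exponential variables whose rates are eigenvalues. There is an analogous product formula in discrete time. We prove both from one observation: the path visits every state, so any loop can be inserted into it. Cutting loops out at random and colouring them then produces the independent summands explicitly. The construction uses no dual chain, intertwining, eigenvector or determinant. It applies to skip-free chains, and it extends to birth-and-death chains with negative eigenvalues, a case in which Fill knew no stochastic proof.

## 1. Introduction

### 1.1 The theorem

Let $X$ be a Markov chain on $\{0,\dots,d\}$, $d\ge1$, started at $0$ and absorbed at $d$ at time $T$. We assume that $X$ is *skip-free*: from each $x<d$ the jump to $x+1$ is possible, and no larger upward jump is. Birth-and-death chains are the special case in which downward jumps also have size one.

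In discrete time, let $P$ be the transition matrix and $Q$ its restriction to $\{0,\dots,d-1\}$. Let $\theta_0,\dots,\theta_{d-1}$ be the eigenvalues of $Q$, with multiplicity. In continuous time, let $G$ be the generator, $L$ its restriction to $\{0,\dots,d-1\}$, and $\nu_0,\dots,\nu_{d-1}$ the eigenvalues of $-L$.

Absorption is certain from every state, so $Q^n\to0$ and $e^{tL}\to0$. Hence $|\theta_j|<1$ and $\operatorname{Re}\nu_j>0$. These numbers are therefore the non-unit eigenvalues of $P$ and the nonzero eigenvalues of $-G$.

For a birth-and-death chain they are real. Indeed, $Q$ has the same eigenvalues as the symmetric tridiagonal matrix $S$ with
$$S(x,x)=Q(x,x),\qquad S(x,x+1)=\sqrt{Q(x,x+1)\,Q(x+1,x)}.$$
The two matrices are diagonally similar when the death probabilities are positive, and the general case follows by continuity. The same argument applies to $L$.

Write $\mathrm{Geom}(\theta)$ for the law with mass $(1-\theta)\theta^{n-1}$ at $n=1,2,\dots$, where $0^0=1$.

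**Theorem 1.**

(a) *In discrete time,*
$$\mathbf E\,u^T=\prod_{j=0}^{d-1}\frac{(1-\theta_j)u}{1-\theta_ju},\qquad |u|\le1 .$$

(b) *In continuous time,*
$$\mathbf E\,e^{-zT}=\prod_{j=0}^{d-1}\frac{\nu_j}{\nu_j+z},\qquad z\ge0 .$$
*In particular, for a birth-and-death chain, $T$ is distributed as a sum of independent exponential variables with rates $\nu_0,\dots,\nu_{d-1}$.*

For birth-and-death chains, (a) and (b) are Theorems 1.2 and 1.1 of Fill [4].

### 1.2 Known proofs

Part (b) goes back to Karlin and McGregor [8] and Keilson [9], and for skip-free chains to Brown and Shao [1]. Their proofs are analytic. Hong and Zhou gave short algebraic proofs of both parts, by a determinant recurrence [6] and by Cramer's rule [7].

The purpose of [4] was to give a *stochastic* proof, meaning one that proceeds by constructing random variables. The published stochastic proofs that I know all use an intertwining with a pure-birth chain. Their main difficulty is to show that the intertwining matrix is nonnegative.

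- **Fill [4]** constructs an ergodic "anti-dual" chain and compares two of its strong stationary duals. Nonnegativity comes from a theorem of Micchelli and Willoughby [13], which he calls "rather nontrivial". The conclusion is an equality in distribution.
- **Diaconis and Miclo [3]** obtain summands that add up to $T$ itself. They compose a sequence of intertwinings, each built from a Perron–Frobenius eigenvector. **Swart [14]** shortens and extends their argument.
- **Fill [5]** gives the simplest of these proofs. He writes down a single intertwining using the Cayley–Hamilton theorem. To obtain random variables from it, he again needs the Micchelli–Willoughby theorem, followed by the Diaconis–Fill coupling of intertwined chains.

### 1.3 What is new

Section 2 proves Theorem 1 in full by cutting one loop out of the path. Repeating the cut gives the following pathwise statement.

**Theorem 2.** *From the path of $X$ and independent randomness one can explicitly construct the following variables.*

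(a) *In discrete time, if all $\theta_j$ are real and nonnegative: independent $N_j\sim\mathrm{Geom}(\theta_j)$ with $T=\sum_jN_j$.*

(b) *In continuous time, if all $\nu_j$ are real: independent exponential variables $Z_j$ of rates $\nu_j$ with $T=\sum_jZ_j$.*

(c) *For every discrete-time birth-and-death chain: variables $N_j$ such that*
$$T-\sum_{j:\,\theta_j<0}N_j=\sum_{j:\,\theta_j\ge0}N_j. \tag{1}$$
*The $N_j$ on the left are Bernoulli with means $1/(1-\theta_j)$, independent of one another and of $X$. The $N_j$ on the right are independent of one another, with laws $\mathrm{Geom}(\theta_j)$.*

The main contribution is the proof. An explicit bijection and a one-line induction replace the intertwining, the proof of its nonnegativity, and the coupling. In parts (a) and (b), the eigenvalues enter only through $\operatorname{tr}Q^s=\sum_j\theta_j^s$.

For birth-and-death chains, constructions as in (a) and (b) were known [3, 5]. The present one covers two further cases.

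- It handles skip-free chains without the hypothesis of nonnegative spectral polynomials imposed in [5, Section 3].
- Part (c) handles negative eigenvalues. Of this case Fill writes, "we do not know a stochastic proof" [4, Remark 1.3(c)].

For the transform formulas alone, Cramer's rule also takes only a few lines. The gain here is that a stochastic proof, including the summands, is now about as short as that computation. Unlike in [3, 5], the partial sums of our variables need not be stopping times. That property is no part of the theorem.

## 2. Cutting one loop: proof of Theorem 1

Work first in discrete time. A path $\omega=(\omega_0,\dots,\omega_n)$ has *length* $n$ and *weight* $w(\omega)=\prod_{t<n}P(\omega_t,\omega_{t+1})$. We consider only paths of positive weight.

A *passage* is a path from $0$ that ends at its first visit to $d$. A *return* of a passage is a time at which it occupies a state it has visited before. Since the chain is skip-free, **every passage visits every state**. So a passage of length $d+m$ has exactly $m$ returns.

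A *loop* is a path $\ell=(\ell_0,\dots,\ell_s)$ in $\{0,\dots,d-1\}$ with $s\ge1$ and $\ell_s=\ell_0$. The loops of length $s$ have total weight
$$c_s:=\operatorname{tr}Q^s=\sum_j\theta_j^s .$$

To *cut* a passage $\omega$ at a return $t$, let $r<t$ be the time of its first visit to $\omega_t$, and split $\omega$ into
$$\omega'=(\omega_0,\dots,\omega_r,\omega_{t+1},\dots,\omega_n)\qquad\text{and}\qquad \ell=(\omega_r,\dots,\omega_t).$$

**Cutting Lemma.** *The map $(\omega,t)\mapsto(\omega',\ell)$ is a bijection from passages with a marked return to pairs consisting of a passage and a loop. It satisfies $w(\omega)=w(\omega')\,w(\ell)$.*

*Proof.* Any passage $\omega'$ visits the starting point of any loop $\ell$. Insert $\ell$ at the first such visit, and mark the time at which $\ell$ ends. Neither cutting nor inserting changes the path up to that first visit, so the two operations are mutually inverse. The steps of $\omega$ are those of $\omega'$ together with those of $\ell$. ∎

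**Proof of Theorem 1(a).** Let $a_m=\mathbf P(T=d+m)$, the total weight of the passages of length $d+m$. Each has $m$ returns, so the lemma gives
$$m\,a_m=\sum_{s=1}^m c_s\,a_{m-s}. \tag{2}$$
Thus $A(u)=\sum_m a_mu^m$ satisfies
$$A'(u)=A(u)\sum_j\frac{\theta_j}{1-\theta_ju},\qquad |u|<1 .$$
This says that $A(u)\prod_j(1-\theta_ju)$ is constant. Since $A$ is continuous on $|u|\le1$ and $A(1)=1$, the constant is $\prod_j(1-\theta_j)$. Finally, $\mathbf E\,u^T=u^dA(u)$. ∎

In continuous time the Markov property performs the same cut.

**Proof of Theorem 1(b).** For $z>0$, let
$$\varphi(z)=\mathbf E\,e^{-zT},\qquad R=\int_0^\infty e^{-zt}e^{tL}\,dt=(zI-L)^{-1}.$$
Fix $x<d$, and let $T_x<T$ be the time of the first visit to $x$. The Markov property at time $t$, followed by two uses of the strong Markov property at $T_x$, gives
$$\mathbf E\Big[e^{-zT}\!\int_0^T\!\mathbf 1_{\{X_t=x\}}\,dt\Big]=R(0,x)\,\mathbf E_xe^{-zT}=\mathbf E e^{-zT_x}\,R(x,x)\,\mathbf E_xe^{-zT}=R(x,x)\,\varphi(z).$$
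Summing over $x$ yields
$$-\varphi'(z)=\varphi(z)\operatorname{tr}R=\varphi(z)\sum_j\frac1{z+\nu_j}.$$
So $\varphi(z)\prod_j(z+\nu_j)$ is constant. Letting $z\downarrow0$ shows that the constant is $\prod_j\nu_j$. ∎

## 3. Cutting all the loops: proof of Theorem 2(a) and (b)

This section uses the Cutting Lemma but not Theorem 1. Suppose that time is discrete and that all $\theta_j\ge0$.

**Construction.** Start with the passage $(X_0,\dots,X_T)$. As long as the current passage has a return, repeat these two steps.

1. Choose a return uniformly at random, cut there, and keep the shorter passage.
2. If the removed loop has length $s$, give it colour $j\in\{0,\dots,d-1\}$ with probability $\theta_j^s/c_s$.

Here $c_s>0$, because the removed loop has positive weight. The procedure ends at the passage $(0,1,\dots,d)$. Let $M_j$ be the total length of the loops of colour $j$, and put $N_j=1+M_j$. Then $T=\sum_jN_j$.

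**Proof of Theorem 2(a).** For $\mathbf m\in\mathbb Z^d$, let $K(\omega,\mathbf m)$ be the probability that the procedure started from $\omega$ gives the colour totals $\mathbf m$. It vanishes unless $\mathbf m\ge0$ and $\omega$ has exactly $|\mathbf m|:=\sum_jm_j$ returns. Put
$$f(\mathbf m)=\mathbf P(M=\mathbf m)=\sum_\omega w(\omega)K(\omega,\mathbf m).$$

Let $\mathbf m\ge0$ be nonzero. Conditioning on the first cut and its colour gives
$$|\mathbf m|\,K(\omega,\mathbf m)=\sum_{t}\sum_j\frac{\theta_j^s}{c_s}\,K(\omega',\mathbf m-s\mathbf e_j).$$
Here $t$ runs over the returns of $\omega$, the cut at $t$ gives $(\omega',\ell)$, the length of $\ell$ is $s$, and $\mathbf e_j$ is the $j$th unit vector.

Multiply by $w(\omega)=w(\omega')w(\ell)$ and sum over $\omega$. By the lemma, $\omega'$ and $\ell$ now range freely over all passages and all loops. Summing $w(\ell)$ over the loops of length $s$ cancels the denominator $c_s$. Hence
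$$|\mathbf m|\,f(\mathbf m)=\sum_j\sum_{s=1}^{m_j}\theta_j^s\,f(\mathbf m-s\mathbf e_j). \tag{3}$$
(If there is no loop of length $s$, then $c_s=0$, so every $\theta_j^s=0$ and those terms vanish, as they should.)

The right side of (3) has $|\mathbf m|$ terms. By induction on $|\mathbf m|$, each equals $f(\mathbf 0)\prod_i\theta_i^{m_i}$, and so
$$f(\mathbf m)=f(\mathbf 0)\prod_i\theta_i^{m_i}.$$
Since $f$ is a probability mass function, the $N_j=1+M_j$ are independent with laws $\mathrm{Geom}(\theta_j)$. ∎

**Proof of Theorem 2(b).** Choose $\kappa$ larger than every $\nu_j$ and every $|G(x,x)|$. Then $P=I+G/\kappa$ is a skip-free transition matrix with $\theta_j=1-\nu_j/\kappa\in(0,1)$.

Uniformize $X$ by adding dummy jumps $x\to x$ at rate $\kappa+G(x,x)$. This exhibits $X$ as a $P$-chain with holding times $\eta_1,\eta_2,\dots$ that are exponential of rate $\kappa$, independent of one another and of the $P$-chain.

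Apply part (a) to the $P$-chain. Then $T$ is the sum of the first $N_0+\dots+N_{d-1}$ holding times. Let $Z_0$ be the sum of the first $N_0$ of them, $Z_1$ the sum of the next $N_1$, and so on. Then $T=\sum_jZ_j$. Conditioning on the $N_j$ gives, for $z_j\ge0$,
$$\mathbf E\,e^{-\sum_jz_jZ_j}=\prod_j\mathbf E\Big(\frac{\kappa}{\kappa+z_j}\Big)^{N_j}=\prod_j\frac{\nu_j}{\nu_j+z_j}.\qquad∎$$

## 4. Negative eigenvalues: proof of Theorem 2(c)

Theorem 1(a) has already been proved for eigenvalues of any sign. To extend the construction as well, we let each negative eigenvalue share a colour with a positive one.

**Pairing.** Order the eigenvalues so that $\theta_0\ge\dots\ge\theta_{d-1}$. Let $S$ be the symmetric matrix of Section 1.1, and let $D=\operatorname{diag}((-1)^x)$. The matrix $S+DSD$ is diagonal with nonnegative entries, so $S\ge-DSD$ as quadratic forms. Since $DSD$ is similar to $S$, the min–max principle gives
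$$\theta_j\ge-\theta_{d-1-j}\qquad\text{for all }j .$$

Pair each index $j$ having $\theta_j<0$ with the index $d-1-j$, whose eigenvalue is at least $|\theta_j|$. Leave the other indices as singletons. This partitions the indices into blocks $B$ such that
$$c_s(B):=\sum_{j\in B}\theta_j^s\ge0\qquad\text{for all }s\ge1 .$$

**Colouring.** Run the construction of Section 3 with the blocks as colours, giving a loop of length $s$ the colour $B$ with probability $c_s(B)/c_s$. Let $M_B$ be the total length of colour $B$, so that $T=\sum_B(|B|+M_B)$. Let $f$ be the joint mass function of the $M_B$. The derivation of (3) applies unchanged and gives
$$|\mathbf m|\,f(\mathbf m)=\sum_B\sum_{s=1}^{m_B}c_s(B)\,f(\mathbf m-s\mathbf e_B). \tag{4}$$

Define $h_B(n)$ by $\sum_nh_B(n)u^n=\prod_{j\in B}(1-\theta_ju)^{-1}$. Then $h_B(0)=1$, and logarithmic differentiation gives
$$n\,h_B(n)=\sum_{s=1}^nc_s(B)\,h_B(n-s).$$
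It follows by induction on $|\mathbf m|$ that $f(\mathbf m)=f(\mathbf 0)\prod_Bh_B(m_B)$, because the inner sum in (4) equals $m_B$ times this expression. So the $M_B$ are independent, and
$$\mathbf E\,u^{M_B}=\prod_{j\in B}\frac{1-\theta_j}{1-\theta_ju}. \tag{5}$$
Thus $T$ is, path by path, a sum of independent variables $|B|+M_B$, each accounting for one or two of the factors in Theorem 1(a).

**Extracting the geometric variables.** For a singleton $B=\{i\}$, put $N_i=1+M_B$, which has law $\mathrm{Geom}(\theta_i)$.

For a pair $B=\{i,j\}$ with $\theta_j<0<\theta_i$, take a fresh independent Bernoulli variable $N_j$ of mean $1/(1-\theta_j)$, and put $N_i=2+M_B-N_j$. Since
$$\mathbf E\,u^{-N_j}=\frac{1-\theta_ju}{(1-\theta_j)u},\qquad 0<u\le1,$$
equation (5) gives $\mathbf E\,u^{N_i}=(1-\theta_i)u/(1-\theta_iu)$. So $N_i\sim\mathrm{Geom}(\theta_i)$.

Each block supplies exactly one geometric variable, and variables from different blocks are independent. In each block the variables $N_k$, $k\in B$, add up to $|B|+M_B$. Summing over the blocks gives (1). ∎

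## 5. Related ideas

Loops and traces are familiar companions. For a skip-free chain, $T$ is the running time of Wilson's algorithm [15] rooted at $d$ and started at $0$. Marchal [12] determined the law of the running time of that algorithm. Its erased loops can be split at random into a Poisson loop soup; see Le Jan [11] and Chang and Le Jan [2]. That picture suggested the colouring in Section 3.

The proof of Theorem 1(b) is a discounted form of the known eigentime identity $\mathbf E\,T=\operatorname{tr}\big((-L)^{-1}\big)$. Kent [10] related the infinitely divisible law of a diffusion hitting time to spectral measures. Recurrence (2) has the form of Newton's identity between power sums and complete symmetric polynomials. None of these results is assumed in the proofs above.
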